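\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pr}{\operatorname{pr}}

\title{The minimal number of unbounded branches of homoclinic trajectories of discrete dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimal number of unbounded branches of homoclinic trajectories of a family of discrete nonautonomous systems with a given invertible, asymptotically hyperbolic linearization. The parameter space is any compact connected polyhedron, the index is arbitrary, and no parameter value is required to be free of homoclinics. Over a circle we also find the minimum among invertible systems of index zero. In the plane it equals $2|m|$, where $m$ is an integer of which the asymptotic bundles detect only the parity.
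\end{abstract}

\section{Introduction}

Pejsachowicz and Skiba proved in \cite{PS2} that a loop of discrete asymptotically hyperbolic systems has an unbounded branch of homoclinic trajectories if exactly one of its two asymptotic stable bundles is orientable. This made their local theorem \cite{PS1} global. The result provides one branch. It also needs a hypothesis which is hard to verify: for some value of the parameter the nonlinear system must have no nontrivial homoclinic trajectory of any size.

Here we improve this theorem in three ways. First, we find exactly when that hypothesis can be omitted. It can be omitted, for instance, in the example of \cite{PS2}. Second, we replace the existence of one branch by the optimal lower bound for the number of branches, over any compact connected polyhedron and for any index. Third, we show that invertible systems, such as time-one maps of differential equations, are forced to bifurcate by invariants finer than the asymptotic bundles. For a loop of planar invertible systems the $\Z_2$-valued invariant of \cite{PS2} lifts to an integer $m$, and there are at least $2|m|$ branches. In higher dimensions an unbounded branch may be forced even if the limit matrices do not depend on the parameter.

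In these last cases the index bundle may vanish, so we do not use the degree for Fredholm maps. We reduce each compact part of the solution set to a finite dimensional intersection problem, and we attach to nontrivial solutions labels which do not depend on the reduction. Each label either carries a branch or allows a certain homotopy.

The local theorem of \cite{PS1} was extended to several parameters and to exponential dichotomies in \cite{SW1,SW2}. For differential equations an index theorem over pairs of parameter spaces is given in \cite{SSW}. Global continuation of homoclinics is studied in \cite{PoS}, and global alternatives based on the Evans function are proved in \cite{LPS}. These works concern problems of index zero whose linearization is invertible at some parameter value. For global results on semilinear Fredholm maps see \cite{Bar}.

Several of our ideas have classical sources. Completing a map by a scalar function, and removing bifurcation by a suitable nonlinearity when an obstruction vanishes, go back to Ize \cite{Ize}; see \cite{SW3} for recent local results with unstable invariants. Separating branches by a discrete label is the nodal argument of Rabinowitz \cite{Rab}, and rotation numbers serve this purpose for planar Dirac systems in \cite{CDP}. The count of the labels that cannot be removed imitates Nielsen fixed point theory.

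Section 2 contains the assumptions and the statements. The reduction is carried out in Section 3, and compactness is discussed in Section 4. Section 5 proves the theorems for general parameter spaces and Section 6 the theorem for the circle. Examples are collected in Section 7.

\section{The main theorems}

Let $\Lambda$ be a compact connected polyhedron and $\Lambda_0\subset\Lambda$ a closed subset, \emph{possibly empty}. We write $|\cdot|$ for the Euclidean norm and the associated matrix norm, and $\|\cdot\|$ for the norm of $\ell^2$. A point of a subbundle of $\Lambda\times\R^d$ is denoted by its vector part, the base point $\la$ being understood.

Let $\ff=(f_n)_{n\in\Z}$ be a sequence of continuous maps $f_n\colon\Lambda\times\R^d\to\R^d$ with $f_n(\la,0)=0$. A \emph{homoclinic solution} is a pair $(\la,\xx)$ such that
\begin{equation}\label{system}
x_{n+1}=f_n(\la,x_n)\quad(n\in\Z),\qquad \lim_{n\to\pm\infty}x_n=0 .
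\end{equation}
We consider the following conditions.
\begin{enumerate}
\item[$(H1)$] $f_n(\la,x)=a_n(\la)x+h_n(\la,x)$ with continuous matrices $a_n$, and for each $\eps>0$ there is $\delta>0$ such that all maps $h_n(\la,\cdot)$ are $\eps$-Lipschitz on $\{|x|\le\delta\}$.
\item[$(H2)$] As $n\to\pm\infty$, $a_n(\la)$ converges uniformly to an invertible matrix $a_\pm(\la)$ without eigenvalues of modulus one.
\item[$(H3)$] For $\la\in\Lambda_0$, neither $\ff$ nor its linearization $\ba=(a_n)$ has a homoclinic solution $(\la,\xx)$ with $\xx\ne0$.
\item[$(H4)$] As $n\to\pm\infty$, $f_n$ converges to $f_\pm$ uniformly on compact sets, and for no $\la$ does $x_{n+1}=f_\pm(\la,x_n)$ have a nonzero solution in $\ell^2$.
\end{enumerate}
By a \emph{system} we mean a sequence $\ff$ satisfying $(H1)$--$(H3)$. Condition $(H3)$ is void when $\Lambda_0=\emptyset$. The assumptions $(A1)$--$(A4)$ of \cite{PS2} imply $(H1)$--$(H4)$ with $\Lambda=S^1$ and $\Lambda_0=\{1\}$; the uniformity with respect to $\la$ in $(H4)$ follows from the bounds on derivatives in \cite[Lemma 4.2]{PS2}.

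A system is \emph{noncollapsing} if all $a_n(\la)$ are invertible and $f_n(\la,x)\neq0$ for $x\ne0$. It is \emph{invertible} if, in addition, each $f_n(\la,\cdot)$ is a homeomorphism of $\R^d$.

We will see that all homoclinic solutions belong to $\Lambda\times\ell^2$. They form a closed subset $\cS$ of this space. Put $\cT_0=\Lambda\times\{0\}$ and $\cS_0=\cS\setminus\cT_0$. A \emph{branch} is a connected component of $\cS_0$ whose closure meets $\cT_0$ and is not compact. Condition $(H4)$ has a single purpose:
\begin{center}
\emph{under $(H4)$ every branch is unbounded} (Lemma \ref{compact}).
\end{center}
A branch then contains solutions of every positive norm, and its existence gives both conclusions of \cite[Theorem 2.1]{PS2}.

The spectral subspaces of $a_\pm$ form the asymptotic stable and unstable bundles $E^s(\pm\infty)$, $E^u(\pm\infty)$. We need their counterparts at finite times. Let $N_0\ge0$ be the least integer such that $a_n(\la)$ is invertible for all $\la$ whenever $n\ge N_0$ or $n<-N_0$. Let $E_\la$ consist of the values $x_{-N_0}$ of the solutions of $x_{n+1}=a_n(\la)x_n$ on $n\le -N_0$ which tend to $0$. Let $F_\la$ consist of the values $x_{N_0}$ of the solutions on $n\ge N_0$ which tend to $0$. Put $T=a_{N_0-1}\cdots a_{-N_0}$. If all $a_n$ are invertible, then $N_0=0$ and $T=I$. We show in Section 3 that $E$ and $F$ are vector bundles with
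\begin{equation}\label{iso}
E\cong E^u(-\infty),\quad E^\perp\cong E^s(-\infty),\quad
F\cong E^s(+\infty),\quad F^\perp\cong E^u(+\infty).
\end{equation}

We begin with the setting of \cite{PS2}. Let $\Lambda=S^1$ and let $\Lambda_0$ be $\{1\}$ or $\emptyset$. Suppose that both stable bundles have the same rank $s$, $0<s<d$, and put $u=d-s$. Let $w_\pm=1$ if $E^s(\pm\infty)$, or equivalently $E^u(\pm\infty)$, is orientable, and $w_\pm=-1$ otherwise. Define
\[
\cN_u=\begin{cases}
2&\text{if $w_+\ne w_-$, $u=1$, and either $\Lambda_0\neq\emptyset$ or $w_+=-1$,}\\
1&\text{if $w_+\ne w_-$, $u\ge2$ and $\Lambda_0\neq\emptyset$,}\\
0&\text{otherwise.}
\end{cases}
\]
Define $\cN_s$ by the same rule, with $s$ in place of $u$ and with $w_+$, $w_-$ interchanged. If $d=2$ and all $a_n$ are invertible, then $E$ and $F$ are loops in the projective line, and we put
\[
m=\deg E-\deg F\in\Z,
\]
where the degree counts half-turns. By \eqref{iso}, $m$ is odd exactly when $w_+\ne w_-$.

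\begin{theorem}\label{circle}
In the above setting:
\begin{itemize}
\item[\emph{[i]}] Every system has at least $\cN_u$ branches.
\item[\emph{[ii]}] Every invertible system has at least $2|m|$ branches if $d=2$, and at least $\max\{\cN_u,\cN_s\}$ branches if $d\ge3$.
\item[\emph{[iii]}] For every invertible linear system $\ba$, each of these bounds is attained by a system of the corresponding class which has linearization $\ba$, is smooth in $x$ and satisfies $(H4)$.
\end{itemize}
\end{theorem}

The theorem of \cite{PS2} is the existence of one branch when $w_+\ne w_-$ and $\Lambda_0\ne\emptyset$.

Now let $\Lambda$, $\Lambda_0$ and the ranks of the bundles be arbitrary. Let $\Sigma$ be the unit sphere bundle of $E$. The components of the part of $\Sigma$ over $\Lambda\setminus\Lambda_0$ will be called \emph{sectors}. They are open, and their boundaries lie over $\Lambda_0$.

\begin{definition}
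A \emph{passage} over a closed set $A\subset\Sigma$ is a continuous map $(y,\tau)\colon A\times[0,1]\to\R^d\times\R$ such that
\begin{itemize}
\item[$(a)$] $y(\xi,t)=T\xi$ if $t\in\{0,1\}$ or $\la\in\Lambda_0$;
\item[$(b)$] $\tau(\xi,0)>0>\tau(\xi,1)$;
\item[$(c)$] $(y,\tau)(\xi,t)\notin F_\la\times\{0\}$ for all $(\xi,t)$.
\end{itemize}
It is \emph{spherical} if $y$ never vanishes. We denote by $\cN(\ba)$ the number of sectors whose closure admits no passage, and by $\cN^*(\ba)$ the number of those whose closure admits no spherical passage.
\end{definition}

Thus a passage is a homotopy which takes $TA$ from one side of $F$ to the other in a space with one more dimension. By $(H3)$ the compact set
\[
M=\{\xi\in\Sigma\mid T\xi\in F_\la\}
\]
has no points over $\Lambda_0$, so it meets finitely many sectors. The other sectors admit the spherical passage $(T\xi,1-2t)$. Hence $\cN(\ba)\le\cN^*(\ba)<\infty$.

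\begin{theorem}\label{general}
Let $\ba$ be a linear system.
\begin{itemize}
\item[\emph{[i]}] Every system with linearization $\ba$ has at least $\cN(\ba)$ branches. If it is noncollapsing, it has at least $\cN^*(\ba)$ branches.
\item[\emph{[ii]}] Let $\ba$ be invertible. Then some system with linearization $\ba$ has exactly $\cN(\ba)$ branches. If $\cN^*(\ba)=0$, some noncollapsing system with linearization $\ba$ has no branch. Both can be chosen smooth in $x$ and satisfying $(H4)$.
\end{itemize}
\end{theorem}

The next theorem gives explicit necessary and sufficient conditions when nothing is assumed about any particular parameter value. For a vector bundle $V$, let $V^+$ be its fibrewise one-point compactification and $e(V)$ its top Stiefel--Whitney class.

\begin{theorem}\label{explicit}
Let $\Lambda_0=\emptyset$. Fix an invertible linear system $\ba$ and consider the systems with this linearization.
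\begin{itemize}
\item[\emph{[i]}] All of them have a branch if and only if there is no continuous fibre preserving map $E^u(-\infty)^+\to E^u(+\infty)^+$ sending $0$ to $0$ and $\infty$ to $\infty$. This is the case if $e(E^u(+\infty))$ is not a multiple of $e(E^u(-\infty))$ in $H^*(\Lambda;\Z_2)$.
\item[\emph{[ii]}] Suppose that each of the four asymptotic bundles has a nowhere zero section, and let $v_E$, $v_F$ be unit sections of $E$, $F$. All invertible systems have a branch if and only if $v_E,v_F\colon\Lambda\to S^{d-1}$ are not homotopic.
\item[\emph{[iii]}] Suppose that $E^u(\pm\infty)$ have rank one and that $E$ has a unit section $v_E$. All invertible systems have a branch if and only if $v_E\colon\Lambda\to S^{d-1}$ is not homotopic to a unit section of $F^\perp$.
\end{itemize}
\end{theorem}

For invertible systems over a general $\Lambda$ we do not determine the exact minimum. There we obtain the lower bound $\cN^*(\ba)$ and the criteria [ii] and [iii].

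\section{The finite dimensional reduction}

Let $P(\la)$ be the stable spectral projector of $a_+(\la)$ and $Q(\la)$ the unstable spectral projector of $a_-(\la)$. We use the Lyapunov--Perron construction in the following form.

\begin{lemma}\label{perron}
There is $L\ge1$ with the following property. Let $g_n\colon\Lambda\times\R^d\to\R^d$, $n\ge N$, be continuous, zero at $x=0$ and $L^{-1}$-Lipschitz in $x$. For each $\eta\in E^s(+\infty)$ the equation
\[
x_{n+1}=a_+(\la)x_n+g_n(\la,x_n),\qquad n\ge N,
\]
has a unique bounded solution $\xx$ with $Px_N=\eta$. It belongs to $\ell^2$, depends continuously on $(\la,\eta)$ in this space, and $\|\xx\|\le L|\eta|$. If $\xx'$ corresponds to the same $\eta$ and to another such sequence $(g_n')$, then
\begin{equation}\label{compare}
\|\xx-\xx'\|\le L\,\|(g_n(\la,x_n)-g'_n(\la,x_n))_n\| .
\end{equation}
The same holds for $a_-$ and solutions $(x_n)_{n\le-N}$ with prescribed $Qx_{-N}$.
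\end{lemma}

\begin{proof}
The bounded solutions with $Px_N=\eta$ are the bounded solutions of
\[
x_n=a_+^{n-N}\eta+\sum_{N\le k<n}a_+^{n-1-k}Pg_k(\la,x_k)-\sum_{k\ge n}a_+^{n-1-k}(I-P)g_k(\la,x_k).
\]
Write this as $\xx=A_\la\eta+B_\la g(\la,\xx)$. The matrices $a_+^nP$ and $a_+^{-n}(I-P)$ decay exponentially, uniformly on $\Lambda$. Hence $A_\la$ and $B_\la$ are norm continuous in $\la$, and their norms in $\ell^2$ and in $\ell^\infty$ are at most $L/2$ for some $L\geq 1$ independent of $N$. So the right hand side is a $\frac12$-contraction in both spaces. For fixed $\xx\in\ell^2$ it is continuous in $(\la,\eta)$, by dominated convergence. All assertions follow from the contraction principle. On the negative half-line one uses
\[
x_n=a_-^{n+N}\eta+\sum_{k<n}a_-^{n-1-k}(I-Q)g_k(\la,x_k)-\sum_{n\le k<-N}a_-^{n-1-k}Qg_k(\la,x_k).\qedhere
\]
\end{proof}

Fix $\eps>0$ such that
\begin{equation}\label{eps}
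\eps L\max\{1,\ |P||a_+^{-1}|,\ |Q||a_-^{-1}|\}<1\quad\text{on }\Lambda .
\end{equation}
Take $\delta$ from $(H1)$ for $\eps/2$. From now on $N\ge N_0$ is so large that $|a_n-a_\pm|\le\eps/2$ for $\pm n\ge N$.

Define $E^N$, $F^N$ in the same way as $E$, $F$, at the times $-N$, $N$. Lemma \ref{perron} with $g_n=(a_n-a_\pm)x$ shows that they are bundles, mapped isomorphically onto $E^u(-\infty)$ by $Q$ and onto $E^s(+\infty)$ by $P$, respectively. Let $\Pi_N^-$ be the projector onto $E^N$ along $\Ker Q$, and $\Pi^+_N$ the projector onto $F^N$ along $\Ker P$. Then
\begin{equation}\label{proj}
Q\Pi^-_N=Q,\quad P\Pi_N^+=P,\quad |\Pi^-_Nx|\le L|Qx|,\quad|\Pi^+_Nx|\le L|Px| .
\end{equation}
The invertible matrices $V_N=a_{-N_0-1}\cdots a_{-N}$ and $U_N=a_{N-1}\cdots a_{N_0}$ satisfy $V_NE^N=E$ and $U_NF=F^N$. This proves \eqref{iso}.

Let $\rho$ be the radial retraction onto $\{|x|\le\delta\}$. Define $\ff^N$ by replacing $h_n(\la,x)$ with $h_n(\la,\rho(x))$ for $n\ge N$ and for $n<-N$. Lemma \ref{perron} applies to both tails of $\ff^N$. Let $\cS^N$ be the set of solutions of \eqref{system} with $|x_n|<\delta$ for all $|n|\ge N$. They also solve $\ff^N$, and so they are square summable. The sets $\cS^N$ increase and exhaust $\cS$. Each $\cS^N$ is open both in $\cS$ and in the set $\cS(\ff^N)$ of homoclinic solutions of $\ff^N$.

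\begin{proposition}\label{reduction}
There is a continuous map $\phi_N\colon E\to\R^d$, with $\phi_N(\xi)=T\xi+o(|\xi|)$ uniformly in $\la$ as $\xi\to0$, such that
\[
j_N(\la,\xx)=V_N\Pi_N^-x_{-N}
\]
is a homeomorphism of $\cS(\ff^N)$ onto $Z_N=\{\xi\in E\mid\phi_N(\xi)\in F_\la\}$. It takes $\cT_0$ onto the zero section, and $\phi_N(j_N(\la,\xx))=U_N^{-1}\Pi_N^+x_N$. If $\ff$ is noncollapsing, then $\phi_N(\xi)\ne0$ for $\xi\ne0$.
\end{proposition}

\begin{proof}
Given $\xi\in E_\la$, let $(x_n)_{n\le-N}$ be the bounded solution of $\ff^N$ with $Qx_{-N}=QV_N^{-1}\xi$, that is, with $V_N\Pi_N^-x_{-N}=\xi$. Continue it up to time $N$. Let $(x_n')_{n\ge N}$ be the bounded solution of $\ff^N$ with $Px'_N=Px_N$, and put
\[
\phi_N(\xi)=U_N^{-1}\big(\Pi^+_Nx_N+x_N-x_N'\big).
\]
Since $x_N-x_N'\in\Ker P$, we have $\phi_N(\xi)\in F_\la$ exactly when $x_N=x'_N$. In that case the two pieces form a homoclinic solution. This gives a continuous inverse of $j_N$.

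By \eqref{compare} and $(H1)$ we obtain, one after another,
\[
x_{-N}=V_N^{-1}\xi+o(|\xi|),\qquad x_N=U_NT\xi+o(|\xi|),\qquad x_N'=\Pi_N^+x_N+o(|\xi|).
\]
The expansion of $\phi_N$ follows. Finally, $\phi_N(\xi)=0$ implies $Px_N=0$ and $x_N=x_N'=0$. For a noncollapsing system this gives $x_{-N}=0$ and $\xi=0$.
\end{proof}

As $j_N(\cS^N)$ is open in $Z_N$ and contains the zero section, it contains all sufficiently small elements of $Z_N$. The next lemma compares two consecutive reductions.

\begin{lemma}\label{convex}
Let $(\la,\xx)\in\cS^N\setminus\cT_0$.
\begin{itemize}
\item[$(a)$] For $n=-N-1$, the points
\[
a_n\Pi^-_{N+1}x_n,\quad a_nx_n,\quad t^{-1}f_n(\la,tx_n)\ \ (0<t\le1),\quad\Pi^-_Nx_{n+1}
\]
lie in a convex set which does not contain $0$.
\item[$(b)$] If $x_N\ne0$, the same holds for $n=N$ and the points
\[
a_n\Pi^+_Nx_n,\quad a_nx_n,\quad t^{-1}f_n(\la,tx_n)\ \ (0<t\le1),\quad\Pi^+_{N+1}x_{n+1}.
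\]
\end{itemize}
\end{lemma}

\begin{proof}
In case $(a)$, Lemma \ref{perron} gives $|x_k|\le L|Qx_n|$ for all $k\le n$. In particular $Qx_n\ne0$. By this bound and \eqref{proj}, each listed point $\zeta$ satisfies
\[
|Q\zeta-a_-Qx_n|\le\eps L|Q|\,|Qx_n| .
\]
This inequality defines a convex set, which by \eqref{eps} does not contain $0$. For $(b)$ replace $Q$, $a_-$ by $P$, $a_+$.
\end{proof}

By $(a)$, the segment from $j_N(\la,\xx)$ to $j_{N+1}(\la,\xx)$ lies in $E_\la\setminus\{0\}$. By $(H3)$, $\la\notin\Lambda_0$. Hence the sector $C$ containing the direction of $j_N(\la,\xx)$ does not depend on $N$. It is a locally constant function of the solution. We obtain a partition of $\cS_0$ into open and closed sets $\cU_C$, indexed by the sectors.

\section{Compactness}

The shift argument in the following proof comes from \cite{SS,PS2}.

\begin{lemma}\label{compact}
The space $\cS$ is locally compact. Under $(H4)$ its closed bounded subsets are compact.
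\end{lemma}

\begin{proof}
The open sets $\cS^N$ are locally compact by Proposition \ref{reduction}. Let $B\subset\cS$ be closed and bounded, and suppose that it lies in no $\cS^N$. Then there are $(\la_k,\xx^k)\in B$ and $|n_k|\to\infty$ with $|x^k_{n_k}|\ge\delta$. Along a subsequence, $n_k$ has constant sign, $\la_k\to\la$, and $x^k_{n_k+n}\to\bar x_n$ for every $n$. The sequence $(\bar x_n)$ is nonzero, lies in $\ell^2$ by Fatou's lemma, and solves a limit equation. This contradicts $(H4)$. So $B\subset\cS^N$ for some $N$. The set $j_N(B)$ is closed and bounded in $E$, hence compact, and so is $B$.
\end{proof}

We use the following form of Whyburn's lemma \cite[Proposition 5]{Al}. If two disjoint closed subsets $A$, $B$ of a compact metric space $X$ are not separated by an open and closed set, then $X\setminus(A\cup B)$ contains a connected set whose closure meets both $A$ and $B$.

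\begin{lemma}\label{separate}
Let $\cU$ be an open and closed subset of $\cS_0$ containing no branch. Then, for some $N$, there is a compact set $K\subset Z_N$ containing the zero section such that $K\setminus0$ is open in $Z_N$, is contained in $j_N(\cU\cap\cS^N)$, and contains all sufficiently small elements of $j_N(\cU\cap\cS^N)$.
\end{lemma}

\begin{proof}
The set $\cU\cup\cT_0$ is closed in $\cS$, hence locally compact. In its one-point compactification, $\cT_0$ and $\infty$ are separated, since otherwise $\cU$ would contain a branch. So $\cT_0$ has a compact open neighborhood in $\cU\cup\cT_0$. This neighborhood lies in some $\cS^N$. Let $K$ be its image under $j_N$.
\end{proof}

\section{Proof of Theorems \ref{general} and \ref{explicit}}

\begin{proof}[Proof of Theorem \ref{general}{\rm[i]}]
It suffices to construct a passage over $\bar C$ whenever $\cU_C$ contains no branch, and to see that it is spherical if $\ff$ is noncollapsing. Take $N$ and $K$ from Lemma \ref{separate}, and $R>\max_K|\xi|$. On $\bar C\times[0,1]$ define the continuous map
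\[
y_0(\xi,t)=\frac{\phi_N(tR\xi)}{tR}\quad(t>0),\qquad y_0(\xi,0)=T\xi .
\]
It has no zeros if $\ff$ is noncollapsing. Put
\[
W=\{(\xi,t)\mid y_0(\xi,t)\in F_\la\},\qquad W_0=\{(\xi,t)\in W\mid tR\xi\in K\}.
\]
The set $W_0$ is compact. It contains all points of $W$ with $t=0$ and none with $t=1$. By $(H3)$ it has no points over $\Lambda_0$.

Moreover, $W_0$ is open in $W$. At points with $t>0$ this holds because $K\setminus0$ is open in $Z_N$. Let $(\xi,0)\in W$, so that $\xi\in C$. If $(\xi',t')\in W$ is close to it and $t'>0$, then $t'R\xi'$ is a small element of $Z_N$ with direction in $C$. It therefore belongs to $j_N(\cU_C\cap\cS^N)$, and hence to $K$.

Choose a continuous $\chi\colon\Lambda\to[0,1]$ equal to $0$ on $\Lambda_0$ and to $1$ on the projection of $W_0$. Put
\[
k(\xi,t)=\big(\xi,\chi(\la)(1-|2t-1|)\big),\qquad y=y_0\circ k .
\]
Then $y$ satisfies $(a)$. The set $k^{-1}(W_0)$ has no points with $t=\frac12$. So its part $W_1$ with $t<\frac12$ is open and closed in $k^{-1}(W)$. It contains all points of $k^{-1}(W)$ with $t=0$. By Urysohn's lemma there is a continuous $\tau$ equal to $1$ on $W_1\cup\{t=0\}$ and to $-1$ on $(k^{-1}(W)\setminus W_1)\cup\{t=1\}$. The pair $(y,\tau)$ is the required passage.
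\end{proof}

All systems showing optimality will have the same form. Let $\ba$ be invertible. Let $\psi\colon\Lambda\times\R^d\to\R^d$ be continuous, smooth in $x$, and equal to $x$ for $|x|\le1$. Put
\begin{equation}\label{model}
f_0(\la,x)=a_0(\la)\psi(\la,x),\qquad f_n(\la,x)=a_n(\la)x\quad(n\ne0).
\end{equation}
Then $(H1)$, $(H2)$ and $(H4)$ hold, and $(\la,\xx)\mapsto x_0$ is a homeomorphism of $\cS$ onto
\[
Z(\psi)=\{\xi\in E\mid\psi(\la,\xi)\in F_\la\}.
\]
Condition $(H3)$ holds if $Z(\psi)\setminus0$ has no points over $\Lambda_0$. The branches correspond to the unbounded components of $Z(\psi)\setminus0$ which approach the zero section.

\begin{proof}[Proof of Theorem \ref{general}{\rm[ii]}]
Let $C_1,\dots,C_l$ be the sectors which meet $M$ and whose closures admit a passage. Choose passages $(y_i,\tau_i)$ over $\bar C_i$, spherical ones if $\cN^*(\ba)=0$. Define $y$ on $\Sigma\times[0,1]$ by
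\begin{equation}\label{glue}
y=y_i\ \text{ on }\bar C_i\times[0,1],\qquad y(\xi,t)=T\xi\ \text{ elsewhere}.
\end{equation}
It is continuous by $(a)$. Here $T=I$. By Tietze's theorem $y$ extends to a map $Y$ on $\Lambda\times S^{d-1}\times[0,1]$ with $Y(\la,\omega,t)=\omega$ if $t=0$ or $\la\in\Lambda_0$. In the spherical case we can also assume that $Y$ has no zeros. For this, replace $t$ by $\chi(\la,\omega)t$, where $\chi$ is a cut-off function equal to $1$ on $\Sigma$ and supported near $\Sigma$. Put
\[
\psi_0(\la,r\omega)=r\,Y\big(\la,\omega,\max\{0,1-|r-3|\}\big).
\]
By $(c)$, $\psi_0$ takes no value in $F$ on the compact sets
\[
D_i=\{r\xi\mid\xi\in\bar C_i,\ 2\le r\le3,\ \tau_i(\xi,r-2)=0\}.
\]
Mollify $\psi_0-x$ with respect to $x$. With a sufficiently narrow kernel we get a map $\psi_1$ which is smooth in $x$, still takes no value in $F$ on the $D_i$, and equals $x$ if $|x|\le1$, $|x|\ge5$ or $\la\in\Lambda_0$. In the spherical case it vanishes only at $x=0$.

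By $(b)$, a connected subset of the cone over $C_i$ which contains points with $r<2$ and points with $r>3$ meets $D_i$. So $Z(\psi_1)$ has no branch over $C_i$. Over a sector disjoint from $M$ it has no point of norm $5$, and so no branch. If $\cN^*(\ba)=0$, the system \eqref{model} with $\psi=\psi_1$ is therefore noncollapsing and has no branch.

In general, take a continuous $\chi_0\colon\Lambda\to[0,1]$ vanishing exactly on $\Lambda_0$, and a smooth function $\kappa$ on $[0,\infty)$ equal to $1$ on $[0,6]$ and vanishing exactly on $[7,\infty)$. Put
\[
\psi(\la,x)=\kappa(\chi_0(\la)|x|)\,\psi_1(\la,x).
\]
Nothing has changed over $\Lambda_0$ or for $|x|\le6$. So $(H3)$ holds and the sectors just considered carry no branch. Over each of the remaining $\cN(\ba)$ sectors $C$, the part of $Z(\psi)$ with $|\xi|\ge5$ is
\[
\{r\xi\mid\xi\in M\cap C,\ r\ge5\}\cup\{r\xi\mid\xi\in C,\ r\ge7/\chi_0(\la)\}.
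\]
This set is connected, so $C$ carries at most one branch. By [i] there are exactly $\cN(\ba)$ branches.
\end{proof}

Suppose that $\cN(\ba)=0$, where $\ba$ need not be invertible. Then \eqref{glue} can be completed to a passage over all of $\Sigma$. Indeed, put $\tau=\operatorname{sign}\tau_i$ where $y_i\in F$, $\tau=1$ for $t=0$ and $\tau=-1$ for $t=1$, and extend $\tau$ continuously with values in $[-1,1]$. We call such a passage \emph{normalized}. If $\cN^*(\ba)=0$, it can be taken spherical.

Let $\pr$ denote the orthogonal projection onto $F^\perp$.

\begin{proposition}\label{thom}
If $\cN(\ba)=0$, there is a continuous fibre preserving map $g\colon E^+\to(F^\perp)^+$ preserving $0$ and $\infty$, and $e(F^\perp)$ is a multiple of $e(E)$. If moreover $\Lambda_0\ne\emptyset$ and $E$, $F^\perp$ have the same rank, then their Stiefel--Whitney classes coincide. Conversely, if $\Lambda_0=\emptyset$ and such a map $g$ exists, then $\cN(\ba)=0$.
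\end{proposition}

\begin{proof}
Regard $E^+$ as the fibrewise suspension of $\Sigma$. Regard $(F^\perp)^+$ as the sphere bundle of $F^\perp\oplus\R$, with $0$ and $\infty$ at the poles $(0,1)$ and $(0,-1)$. Given a passage over $\Sigma$, divide $(\pr y,\tau)$ by its length. For each $\xi$ this gives a path from the open upper hemisphere to the open lower one. Prolonging these paths to the poles along meridians defines $g$.

Let $\Theta_-$, $\Theta_+$ be the mod $2$ Thom classes of $E$, $F^\perp$. By the Thom isomorphism, $g^*\Theta_+=b\,\Theta_-$ with $b\in H^*(\Lambda;\Z_2)$. Restriction to the zero section gives $e(F^\perp)=b\,e(E)$. Suppose that the ranks agree and $\la\in\Lambda_0$. Deforming $\tau$ linearly to $1-2t$ over $\la$, we see that $g_\la$ is homotopic to the compactification of the isomorphism $\pr T$. Hence $b=1$. The identity $Sq\,\Theta=w\,\Theta$ for the total classes \cite[\S8]{MS} now gives $w(E)=w(F^\perp)$.

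Conversely, $g$ provides paths from $(0,1)$ to $(0,-1)$ which avoid $F\times\{0\}$. Add the segments from $(T\xi,1)$ to $(0,1)$ and from $(0,-1)$ to $(T\xi,-1)$. If $\Lambda_0=\emptyset$, the result is a passage over $\Sigma$.
\end{proof}

To construct invertible systems we use \emph{twists}, that is, maps
\[
\psi(\la,x)=O(\la,|x|)x,
\]
where $O(\la,r)\in SO(d)$ is continuous, smooth in $r$, and equal to $I$ for $r\le1$. They are diffeomorphisms in $x$. By the covering homotopy property, every homotopy of maps from $\Lambda$ to $S^{d-1}$, or to a Grassmannian of $\R^d$, is induced by a homotopy in $SO(d)$ starting at $I$. Let it run on a closed subinterval of $(1,2)$, mollify in $r$ and retract onto $SO(d)$. We obtain a twist which follows the homotopy as closely as we wish. For $r\ge2$ it is independent of $r$ and takes the initial map exactly to the final one.

\begin{lemma}\label{shear}
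Let $\Lambda_0=\emptyset$ and let $\ba$ be invertible. Suppose that $E^\perp$ and $F^\perp$ have unit sections $\nu_E$, $\nu_F$ which are homotopic as maps to $S^{d-1}$. Then $\cS$ is compact for some invertible system of the form \eqref{model}.
\end{lemma}

\begin{proof}
Take a twist $\psi_1$ with $O(\la,r)\nu_E=\nu_F$ for $r\ge2$. Let $\kappa$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The shear
\[
\psi_2(\la,x)=x+\kappa\big(|x-\langle x,\nu_F\rangle\nu_F|\big)\nu_F
\]
is a diffeomorphism in $x$. Put $\psi=\psi_2\circ\psi_1$. If $\xi\in E$ and $|\xi|\ge2$, then $\psi_1(\xi)\perp\nu_F$. Hence $\langle\psi(\xi),\nu_F\rangle=1$ and $\xi\notin Z(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Part [i] follows from Theorem \ref{general}, Proposition \ref{thom} and \eqref{iso}.

In [ii], the bundles $E^\perp$, $F^\perp$ have unit sections by \eqref{iso}. Being orthogonal to $v_E$, $v_F$, these sections are homotopic to $v_E$, $v_F$, respectively. So, if $v_E$ and $v_F$ are homotopic, Lemma \ref{shear} gives an invertible system without branches. In [iii], if $v_E$ is homotopic to a unit section of $F^\perp$, then $Z(\psi)$ is bounded for the corresponding twist $\psi$, and again there is no branch.

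Conversely, suppose that some invertible system has no branch. Then $\cN^*(\ba)=0$. Restrict a normalized spherical passage to the image of $v_E$, and regard it as a map $(y,\tau)$ on $\Lambda\times[0,1]$.

In case [ii], the vector $(1+\tau)y+(1-\tau)v_F$ never vanishes, because $y\ne0$ everywhere and $y\notin F$ where $|\tau|<1$. It is a homotopy from $2v_E$ to $2v_F$.

In case [iii], let $\nu$ be a unit normal of $F_\la$. Let $\vartheta(\la,t)$ be the continuous argument of $\tau+i\langle y,\nu\rangle\ne0$ with $|\vartheta|<\pi/2$ at $t=0$. The vector $\vartheta\nu$ does not depend on the choice of $\nu$, so it is continuous on $\Lambda\times[0,1]$. Put
\[
H=(1-\kappa)y+\kappa\,\vartheta\nu,\qquad\kappa=\min\{1,2|\vartheta|/\pi\}.
\]
Then $H=y$ if $\vartheta=0$, and $H=\vartheta\nu$ if $|\vartheta|\ge\pi/2$. In the remaining case $\langle y,\vartheta\nu\rangle>0$. Thus $H$ never vanishes, and at $t=0$ the segment from $H$ to $y=v_E$ avoids $0$. At $t=1$ we have $\tau<0$, so $|\vartheta|>\pi/2$ and $H$ is a section of $F^\perp$. Hence $v_E$ is homotopic to a unit section of $F^\perp$.
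\end{proof}

\section{Proof of Theorem \ref{circle}}

Part [i] and its optimality follow from Theorem \ref{general} and the next lemma.

\begin{lemma}
In the setting of Theorem \ref{circle}, $\cN(\ba)=\cN_u$.
\end{lemma}

\begin{proof}
Let $\cN_u>0$. If $\Lambda_0\ne\emptyset$, the first Stiefel--Whitney classes of $E$ and $F^\perp$ differ. If $\Lambda_0=\emptyset$, then $e(E)=0\ne e(F^\perp)$. In both cases $\cN(\ba)>0$ by Proposition \ref{thom}. For $u\ge2$ there is only one sector. For $u=1$ there are two, interchanged by $\xi\mapsto-\xi$, and a passage over one gives the passage $(-y(-\xi,t),\tau(-\xi,t))$ over the other. So $\cN(\ba)=\cN_u$.

Let $\cN_u=0$. It suffices to find a continuous $y_1\colon\Sigma\to\R^d$ which avoids $F$ and equals $T$ over $\Lambda_0$. A passage is then the polygonal path through $(T\xi,1)$, $(y_1,1)$, $(y_1,-1)$, $(T\xi,-1)$.

If $w_+=w_-$, there is a bundle isomorphism $\ell\colon E\to F^\perp$. Its value at $1$ can be prescribed, since $E$ splits off a line bundle and therefore has an orientation reversing automorphism. Choose $\ell=\pr T$ over $\Lambda_0$ and take $y_1=(I-\pr)T+\ell$. If $w_+\ne w_-$, then $\Lambda_0=\emptyset$, and $u\ge2$ or $w_+=1$. So $F^\perp$ has a unit section, which we take for $y_1$.
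\end{proof}

\begin{proof}[Proof of {\rm[ii]} for $d\ge3$]
We reverse time by putting $\tilde f_n(\la,\cdot)=f_{-n-1}(\la,\cdot)^{-1}$. These maps are jointly continuous, by invariance of domain in $S^1\times\R^d$. The matrices $a_n^{-1}$ are uniformly bounded, so the Lipschitz inverse function theorem gives $(H1)$. Conditions $(H2)$ and $(H3)$ are clear. The isometry $(x_n)\mapsto(x_{-n})$ identifies the two solution sets. The reversal interchanges $s$ with $u$, and $w_+$ with $w_-$. Apply [i] to both systems.
\end{proof}

\begin{proof}[Proof of {\rm[ii]} for $d=2$]
We use only that $\ff$ is noncollapsing. Let $m\ne0$, $p=\deg E$ and $q=\deg F$. Identify $\R^2$ with $\mathbb C$. For $\la=e^{i\theta}$ write $E_\la=\R e^{i\alpha(\theta)}$ and $F_\la=\R e^{i\beta(\theta)}$, where $\alpha$, $\beta$ are continuous on $\R$ and
\[
\alpha(\theta+2\pi)=\alpha(\theta)+p\pi,\qquad\beta(\theta+2\pi)=\beta(\theta)+q\pi .
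\]
Along a path in $\R^2\setminus\{0\}$ from $E_\la$ to $F_\la$, a continuous argument runs from $\alpha(\theta)+k\pi$ to $\beta(\theta)+l\pi$ for some integers $k$, $l$. The class of $(k,l)$ in
\[
\Gamma=\Z^2/\langle(2,2),(p,q)\rangle
\]
depends neither on the choice of $\theta$ nor on that of the argument. We call it the \emph{label} of the path. It is constant in continuous families of such paths, also when $\la$ varies. The group $\Gamma$ has $|2p-2q|=2|m|$ elements. We will label the nontrivial solutions and show that each label carries a branch.

Let $\Phi_0=I$ and $\Phi_{n+1}=a_n\Phi_n$ for $n\in\Z$, so that $U_N=\Phi_N$ and $V_N=\Phi_{-N}^{-1}$. If $(\la,\xx)\in\cS^N\setminus\cT_0$, then all $x_n$ are nonzero. The formula
\[
z(n+t)=\Phi_{n+1}^{-1}\,t^{-1}f_n(\la,tx_n),\qquad 0<t\le1,
\]
defines a continuous curve in $\R^2\setminus\{0\}$ with $z(n)=\Phi_n^{-1}x_n$. Put $\xi=j_N(\la,\xx)$. Let $\gamma_N$ consist of the segment from $\xi$ to $z(-N)$, the arc $z|_{[-N,N]}$, and the segment from $z(N)$ to $\phi_N(\xi)=\Phi_N^{-1}\Pi^+_Nx_N$.

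By Lemma \ref{convex} both segments avoid $0$. So $\gamma_N$ is a path from $E_\la$ to $F_\la$ in $\R^2\setminus\{0\}$, and it depends continuously on the solution. By the same lemma, the initial parts in which $\gamma_N$ and $\gamma_{N+1}$ differ lie in one convex set not containing $0$, and so do the final parts. Linear homotopies show that the two paths have the same label. The label is therefore a well defined, locally constant function on $\cS_0$.

Suppose that the set $\cU$ of solutions with label $(k,l)$ contains no branch. Take $N$ and $K$ from Lemma \ref{separate}, and $R>\max_K|\xi|$. Put $v(\theta)=e^{i(\alpha(\theta)+k\pi)}\in E_\la$. The map $r^{-1}\phi_N(rv(\theta))$, extended by $v(\theta)$ at $r=0$, is continuous and has no zeros on $\R\times[0,R]$. Let $A(\theta,r)$ be its continuous argument with $A(\theta,0)=\alpha(\theta)+k\pi$, and put
\[
G(\theta,r)=A(\theta,r)-\beta(\theta)-l\pi .
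\]
Then $G(\theta+4\pi,r)=G(\theta,r)+2m\pi$. Hence the zero set $W$ of $G$ is compact, and for large $\theta_0$ the function $G$ has opposite signs on the sides $\theta=\pm\theta_0$ of $[-\theta_0,\theta_0]\times[0,R]$.

For $(\theta,r)\in W$ we have $rv(\theta)\in Z_N$. If $r>0$ is small, this point comes from a solution in $\cS^N$, whose path $\gamma_N$ stays within distance $o(r)$ of $rv(\theta)$. So the argument along $\gamma_N$ which starts at $\alpha(\theta)+k\pi$ ends at $A(\theta,r)=\beta(\theta)+l\pi$. The solution thus belongs to $\cU$, and $rv(\theta)\in K$ for small $r$. Since also $K\setminus0$ is open in $Z_N$, the set
\[
W_0=\{(\theta,r)\in W\mid rv(\theta)\in K\}
\]
is open and closed in $W$. It contains all points of $W$ with $r=0$ and none with $r=R$. Choose a continuous $\tau$ equal to $1$ on $W_0\cup\{r=0\}$ and to $-1$ on $(W\setminus W_0)\cup\{r=R\}$. Then $G$ and $\tau$ have no common zero in the rectangle. But $G$ has opposite signs on one pair of opposite sides, and $\tau$ on the other pair. This contradicts the Poincar\'e--Miranda theorem.
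\end{proof}

\begin{proof}[Proof of {\rm[iii]} for invertible systems]
Put $\mu=|m|$ if $d=2$. For $d\ge3$ put $\mu=1$ if $w_+\ne w_-$ and $\mu=0$ otherwise. Choose a complement $F'$ of $F$ which equals $E$ over $\Lambda_0$. On a short arc not containing $1$, take a frame $e_1,\dots,e_u$ of $F'$ and a unit section $e_0$ of $F$. On this arc replace $F'$ by
\[
\operatorname{span}\{e_1\cos\varphi\pm e_0\sin\varphi,\ e_2,\dots,e_u\},
\]
where $\varphi$ runs linearly from $0$ to $\mu\pi$. The resulting bundle $E'$ meets $F$ nontrivially at exactly $\mu$ parameter values, each time in the line $\R e_0$.

The fundamental group of the Grassmannian is $\Z$ for $d=2$, detected by the degree. For $d\ge3$ it is $\Z_2$, detected by orientability. So, with the right choice of sign, $E$ is homotopic to $E'$ relative to $\Lambda_0$. Let $\psi$ be a twist following this homotopy. The system \eqref{model} satisfies $(H3)$, because transversality to $F$ is an open condition. The part of $Z(\psi)$ with $|\xi|\ge2$ consists of $2\mu$ half-lines. Hence there are at most $2\mu$ branches.

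It remains to treat the case where $d\ge3$, $w_+\ne w_-$ and $\max\{\cN_u,\cN_s\}<2$.

If $\Lambda_0\ne\emptyset$, then $s,u\ge2$. Let $\la_*$ be the parameter at which $E'$ meets $F$. Choose unit vectors $e'\in E'_{\la_*}$ and $e''\in F_{\la_*}$ orthogonal to $e_0(\la_*)$. Follow $\psi$ by a second twist $O'(\la,r)$ which fixes $e_0(\la_*)$, equals $I$ outside a small neighborhood of $(\la_*,3)$, and satisfies $O'(\la_*,3)e'=e''$. The two half-lines still consist of solutions, and now a circle of solutions of radius $3$ joins them. Nothing has changed for $|\xi|\geq4$. So there is at most one branch.

If $\Lambda_0=\emptyset$, neither $E^\perp$ nor $F^\perp$ is a nonorientable line bundle. So both have unit sections. These are homotopic, since $S^{d-1}$ is simply connected. Lemma \ref{shear} gives a system without branches.
\end{proof}

\section{Examples}

Let $a=\operatorname{diag}(1/2,2)$, let $O_\varphi$ be the rotation of the plane by $\varphi$, and let $\la=e^{i\theta}$. For $q\in\Z$ consider
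\[
a_n(\la)=\begin{cases}O_{q\theta/2}\,a\,O_{-q\theta/2}&\text{if }n\ge0,\\ a&\text{if }n<0.\end{cases}
\]
Then $E$ is the vertical axis, $F_\la=\R e^{iq\theta/2}$ and $m=-q$. For $q=1$ this is the linear system of \cite[Section 7]{PS2}. Here $u=1$, $w_+=-1$ and $w_-=1$. By Theorem \ref{circle}[i], the hypothesis $(A4')$ imposed there on the perturbation is unnecessary, and there are always two unbounded branches. For any $q$, every invertible system with this linearization which satisfies $(H4)$ has at least $2|q|$ unbounded branches, and so at least $2|q|$ homoclinic solutions of each positive norm. This applies, for instance, to
\[
f_n(\la,(x,x'))=a_n(\la)\big(x,\ x'+c_n(\la)x^2\big),
\]
where the $c_n$ are continuous and tend to $0$ uniformly as $|n|\to\infty$. For even $q$ all asymptotic bundles are trivial.

Next let $d$ be even, $\Lambda=S^{d-1}$ and $\Lambda_0=\emptyset$. Let $b$ be an invertible hyperbolic matrix with both stable and unstable directions. Put $a_{-1}(\la)=(I-2\la\la^\top)b$, and $a_n=b$ for $n\ne-1$. We can take $v_F$ constant and $v_E(\la)=e-2\langle\la,e\rangle\la$, where $e$ is a unit vector in the unstable subspace of $b$. The map $v_E$ has degree $\pm2$. By Theorem \ref{explicit}[ii], every invertible system with this linearization has a branch, although the asymptotic bundles are constant. By Theorem \ref{explicit}[i], some noninvertible system with the same linearization has none.

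Finally, $(H4)$ cannot be omitted from the assertion that branches are unbounded. Let $f_n=O_{\theta/2}\,a\,O_{-\theta/2}$ for $n<0$. For $n\ge0$ let $f_n$ be the time-one map of $\ddot x=x-x^3$ in the $(x,\dot x)$-plane. The homoclinic solutions correspond to the intersections of the rotating line $E_\la$ with the curve $\dot x^2=x^2-x^4/2$. This system is invertible, satisfies $(H1)$--$(H3)$ with $\Lambda_0=\{1\}$, and has $m=1$. It therefore has at least two branches. Yet $\cS$ is bounded. Indeed, the backward half of a nontrivial solution decays geometrically from a point of that compact curve. Its forward half samples one of the two exponentially decaying homoclinic orbits of the differential equation at unit time steps.

\end{document}
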